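\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bo}{{\bf o}}
\newcommand{\area}{{\rm area}}
\newcommand{\inte}{{\rm int}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE \bf A Short Proof of the Characterization of the}

\medskip
\centerline{\LARGE \bf Two-Dimensional Five-Fold Translative Tiles}

\vspace{1cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} By a theorem of Fedorov, parallelograms and centrally symmetric hexagons are the only convex lattice tiles of the plane. Yang and Zong showed that five-fold translative tilings admit exactly three more families of convex tiles, two of octagons and one of decagons. This paper gives a short and self-contained proof of their theorem. If the set of translation vectors contains a two-sided arithmetic progression whose step is an edge of the tile, averaging along lines produces the octagons. If it does not, counting points in a single tile produces the decagons.
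\end{minipage}}

\vspace{1cm}
\noindent
{\Large\bf 1. Introduction}

\bigskip
\noindent
The theory of translative tiles begins with Fedorov \cite{fedo}, who found in 1885 that {\it the convex lattice tiles of the plane are the parallelograms and the centrally symmetric hexagons}. Allowing arbitrary sets of translations adds nothing: by the work of Venkov \cite{venk} and McMullen \cite{mcmu}, {\it in every dimension, a convex body which tiles by translations also tiles by a lattice}. New shapes do appear when the space may be covered several times, a setting which goes back to Furtw\"angler \cite{furt}.

Let $K$ be a convex domain, that is, a compact convex subset of $\mathbb{E}^2$ with nonempty interior, and let $X$ be a discrete multiset. The family $K+X$ is a {\it $k$-fold translative tiling} if each point of the plane lies in at least $k$ of its members and in the interior of at most $k$ of them. It is a {\it $k$-fold lattice tiling} if moreover $X$ is a lattice.

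In 1994, Bolle \cite{boll} gave a criterion for a polygon to form a multiple tiling with a given lattice. In 2000, Kolountzakis \cite{kolo} showed that {\it in a multiple tiling by a convex polygon other than a parallelogram, $X$ is a finite union of translated lattices}. In 2012, Gravin, Robins and Shiryaev \cite{grs} proved central symmetry for multiple tiles in all dimensions. Later Liu \cite{liu} and Yang \cite{yang} proved that {\it every convex multiple translative tile of the plane is a multiple lattice tile}, possibly of another multiplicity.

Small multiplicities were settled in 2017. Yang and Zong \cite{yz1,yz2} proved that {\it no new convex tile occurs for $k\le 4$}, Zong \cite{zong} determined the five-fold lattice tiles, and then Yang and Zong \cite{yz3} obtained the following theorem.

\medskip
\noindent {\bf Theorem 1.} {\it A convex domain admits a five-fold translative tiling of the plane if and only if it is an affine image of one of the following polygons:

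\smallskip\noindent
{\bf 1.} A parallelogram or a centrally symmetric hexagon.

\smallskip\noindent
{\bf 2.} The octagon $D_8(\alpha)$, $0<\alpha<\frac23$, with vertices $\pm\bv_1,\ldots,\pm\bv_4$, where
$$\bv_1=\left(\tfrac32-\tfrac{5\alpha}4,-2\right),\quad \bv_2=\left(-\tfrac12-\tfrac{5\alpha}4,-2\right),\quad \bv_3=\left(\tfrac\alpha4-\tfrac32,0\right),\quad \bv_4=\left(\tfrac\alpha4-\tfrac32,1\right).$$

\noindent
{\bf 3.} The octagon $D'_8(\beta)$, $0<\beta\le 1$, with vertices $\pm\bv_1,\ldots,\pm\bv_4$, where
$$\bv_1=(2-\beta,-3),\quad \bv_2=(-\beta,-3),\quad \bv_3=(-2,-1),\quad \bv_4=(-2,1).$$

\noindent
{\bf 4.} A centrally symmetric convex decagon whose edges have midpoints $\pm\bu_1,\ldots,\pm\bu_5$, where}
$$\bu_1=(0,1),\quad \bu_2=(1,1),\quad \bu_3=\left(\tfrac32,\tfrac12\right),\quad \bu_4=\left(\tfrac32,0\right),\quad \bu_5=\left(1,-\tfrac12\right).$$

\medskip
The proof in \cite{yz3}, the only one known to us, goes through the possible ``adjacent wheels'' of tiles around a vertex in nested cases, separately for octagons and decagons. It takes from \cite{yz2} the exclusion of polygons with twelve or more edges. It takes from \cite{zong} the classification of lattice decagon tiles, whose proof has more than twenty cases.

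This paper proves Theorem 1 without examining the configurations at a vertex, and without assuming any result on multiple tilings. All polygons with at least eight edges are treated together, starting from the identity (2) below. The main new step is Lemma 4. It shows that a single arithmetic progression in $X$ forces the vertices of the tile into two opposite cosets of a lattice, relative to which the tile has area at most five.

\medskip\noindent
{\bf Remark 1.} The argument applies to every $k\le 5$, and the tilings constructed at the end are lattice tilings. Hence it also shows that no new tile occurs for $k\le 4$, and that Theorem 1 lists the five-fold lattice tiles as well.

\medskip\noindent
{\bf Remark 2.} Several ingredients come from earlier work. Lemmas 1 and 3 are known (see \cite{boll,grs,liu}) and are proved here for completeness. Identity (2) is an elementary form of the edge condition used by Kolountzakis \cite{kolo}, and a one-step version of the alternative in Lemma 2 is \cite[Lemma 3]{yang}. For lattice tilings, integer heights, the deletion of an edge vector and the role of the parity of $m$ can be found in \cite{zong} and \cite{liu}. The five points at the end of Lemma 5, and their two coincidences, correspond to those in \cite[Lemma 6]{yz3}. Here they are used to read off the decagon directly.

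\vspace{0.8cm}
\noindent
{\Large\bf 2. Preparation}

\bigskip\noindent
In a $k$-fold tiling $K+X$, a point on no boundary lies in exactly $k$ tiles. Each translate of $-\inte(K)$ contains at most $k$ points of $X$, so the number of points of $X$ in a unit disc is bounded.

\medskip\noindent
{\bf Lemma 1.} {\it If $K+X$ is a $k$-fold tiling, then $K$ is a centrally symmetric polygon. If $G$ and $G'$ are opposite edges and $L$ is a line parallel to them, then
$$\sharp\{\bx\in X:\ \bp\in G+\bx\}=\sharp\{\bx\in X:\ \bp\in G'+\bx\}\eqno(1)$$
for all $\bp\in L$ outside a discrete set.}

\medskip\noindent
{\bf Proof.} Assume $\bo\in X$. Each point of $\partial K$ lies in $\partial K+\bx$ for some $\bx\in X\setminus\{\bo\}$, since otherwise the covering number would drop on leaving $K$ there. Only finitely many $\bx$ occur. A point of $\partial K\cap(\partial K+\bx)$ lies on a supporting line parallel to $\bx$, or is the forward end of a chord of $K$ with vector $\bx$. The length of the chords parallel to $\bx$ is a concave function. It takes the value $\|\bx\|$ at most twice, or else on an interval over which both boundary arcs are straight. Thus finitely many lines cover $\partial K$, and $K$ is a polygon.

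Let $G$ be an edge and let $G'$ be the edge or vertex with the opposite outer normal. Crossing $L$ at a point which is neither a vertex nor on an edge transversal to $L$, we leave as many tiles as we enter. This is (1). Now integrate (1) with respect to length over all such lines within a disc of radius $R$. If the disc contains $n(R)$ points of $X$, we get $|G|\,n(R)=|G'|\,n(R)+O(R)$. Since $n(R)$ has order $R^2$, the lengths $|G|$ and $|G'|$ agree. Hence $K$ is centrally symmetric. \hfill{$\Box$}

\medskip
From now on, $P$ is a convex $2m$-gon with $P=-P$. Its vertices in cyclic order are $\bv_i$, with indices modulo $2m$, so that $\bv_{i+m}=-\bv_i$. The order is counterclockwise whenever this matters. We write
$$G_i=[\bv_i,\bv_{i+1}],\qquad \be_i=\bv_{i+1}-\bv_i,\qquad \bt_i=\bv_i+\bv_{i+1}.$$
Thus $\frac12\bt_i$ is the midpoint of $G_i$, and $G_i=G_{i+m}+\bt_i$. Recall that $P$ is the Minkowski sum of the segments $[-\frac12\be_i,\frac12\be_i]$, $1\le i\le m$, and has area $\sum_{1\le i<j\le m}\det(\be_i,\be_j)$.

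Let $f(\bp)$ be the multiplicity of $\bp$ in $X$, which is zero if $\bp\notin X$. By a {\it row} we mean a set of the form $\bx+\Z\be_i$.

\medskip\noindent
{\bf Lemma 2.} {\it If $P+X$ is a $k$-fold tiling, then for all $\bp\in\mathbb{E}^2$ and all $i,j$,
$$f(\bp+\bv_i)+f(\bp-\bv_i)=f(\bp+\bv_j)+f(\bp-\bv_j).\eqno(2)$$
Moreover, $X$ contains a row or $X$ is invariant under every translation $\bt_i$.}

\medskip\noindent
{\bf Proof.} Take $G=G_i$ and $G'=G_{i+m}$ in (1), and move through $\bp$ in the direction $\be_i$. The left side jumps by $f(\bp-\bv_i)-f(\bp-\bv_{i+1})$, and the right side by $f(\bp+\bv_{i+1})-f(\bp+\bv_i)$. This gives (2) for $j=i+1$, and hence for all $j$.

For $j=i+1$ and $\bp=\bq+\bv_{i+1}$, identity (2) says that the function $g(\bq)=f(\bq+\bt_i)-f(\bq)$ has period $\be_i$. If $g(\bq)>0$ for some $\bq$, then $X$ contains $\bq+\bt_i+\Z\be_i$. If $g(\bq)<0$ for some $\bq$, then $X$ contains $\bq+\Z\be_i$. Otherwise $X$ is invariant under $\bt_i$. \hfill{$\Box$}

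\medskip\noindent
{\bf Lemma 3 (Bolle \cite{boll}).} {\it Let $\Lambda$ be a lattice. Suppose that for each $i=1,\ldots,m$ either $\bt_i\in\Lambda$, or $\be_i\in\Lambda$ and $\bt_i\in\Lambda+\R\be_i$. Then $P+\Lambda$ is a $k$-fold tiling with $k=\area(P)/\det(\Lambda)$.}

\medskip\noindent
{\bf Proof.} In the first case $G_i$ is a lattice translate of $G_{i+m}$. In the second case $G_i+\Z\be_i$ and a lattice translate of $G_{i+m}+\Z\be_i$ pave the same line. So (1) holds for $X=\Lambda$, and the covering number does not change across an edge. It is therefore constant off the boundaries, and its mean value is $\area(P)/\det(\Lambda)$. \hfill{$\Box$}

\vspace{0.8cm}
\noindent {\Large \bf 3. Proof of Theorem 1}

\bigskip\noindent
{\bf Lemma 4.} {\it Let $P+X$ be a $k$-fold tiling with $m\ge4$ and $k\le5$. If $X$ contains a row, then $k=5$ and $P$ is a linear image of some $D_8(\alpha)$ or $D'_8(\beta)$.}

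\medskip\noindent
{\bf Proof.} Choose the numbering and the coordinates, and translate $X$, so that $G_1$ is the bottom edge, $\be_1=(1,0)$ and $\Z\times\{0\}\subset X$. Write $\bv_i=(x_i,y_i)$ and let $h$ be the height of $P$, so that $y_1=-h/2$. With $\chi(s)=\exp(2\pi\sqrt{-1}\,s)$, put
$$\rho(y)=\lim_{N}\frac1{2N}\sum_{|x|\le N}f(x,y),\qquad F(y)=\lim_{N}\frac1{2N}\sum_{|x|\le N}f(x,y)\chi(-x),$$
where $x$ runs over the reals. Only countably many horizontal lines meet $X$, so by a diagonal argument all these limits exist along one sequence $N\to\infty$, which we fix. Both functions are bounded, and a fixed shift of the window $|x|\le N$ does not affect them. The row gives $\rho(0)\ge1$.

\medskip\noindent
{\bf Step 1.} {\it After a vertical scaling, all $y_i-y_1$ are integers and}
$$\rho(0)\cdot\area(P)\le k.\eqno(3)$$

Averaging (1) for $G_1$ along horizontal lines shows that $\rho$ has period $h$. Averaging (2) with $j=1$ gives
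$$\rho(y+y_i)+\rho(y-y_i)=\rho(y+h/2)+\rho(y-h/2).$$
Put $z=y+h/2$ and $d=y_i-y_1$. In view of the period $h$, the equation becomes
$$\rho(z+d)+\rho(z-d)=2\rho(z).$$
So $n\mapsto\rho(z+nd)$ is affine on $\Z$, and being bounded it is constant. Hence $\rho=\rho(0)$ on the group $A$ generated by the numbers $y_i-y_1$.

Let $S$ be a finite subset of $A\cap[-M,M]$. The tiles $P+(x,y)$ with $|x|\le N$ and $y\in S$ lie in a rectangle with sides $2N+O(1)$ and $2M+h$, and they cover it at most $k$ times. Letting $N\to\infty$, we obtain
$$\sharp S\cdot\rho(0)\cdot\area(P)\le k(2M+h).$$
Thus $A$ is discrete, and we may scale so that $A=\Z$. Taking $S=\Z\cap[-M,M]$ and $M\to\infty$ gives (3).

\medskip
The heights of $\be_2,\ldots,\be_m$ are now positive integers with sum $h$, so $h\ge m-1\ge3$. Let $P'$ be the polygon with edge vectors $\pm\be_2,\ldots,\pm\be_m$ and vertices $\pm(\bv_i-\frac12\be_1)$, $2\le i\le m$. Each horizontal chord of $P$ is longer by one than that of $P'$. By (3),
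$$3<h+\area(P')=\area(P)\le k\le5.\eqno(4)$$
In particular, $h$ is $3$ or $4$, and (3) gives $\rho(0)<2$.

\medskip\noindent
{\bf Step 2.} {\it After a horizontal shear, there is a point $\bz$ such that every vertex of $P'$ lies in $\pm\bz+\Z^2$.}

\smallskip
The row contributes $1$ to $F(0)$, and the other points on its line have density $\rho(0)-1<1$. Therefore $F(0)\ne0$.

Let $W$ be the space of bounded sequences $\psi:\Z\to\mathbb{C}$ such that, for every $y\in h/2+\Z$, the number
$$\chi(x_i)\psi(y+y_i)+\chi(-x_i)\psi(y-y_i)\eqno(5)$$
is independent of $i$. Multiplying (2) at $\bp=(x,y)$ by $\chi(-x)$ and averaging over $x$, we see that $W$ contains the restriction of $F$ to $\Z$. So $W\ne\{0\}$. Since $|y_3|<|y_1|$, equating (5) for $i=1$ and $i=3$ gives a linear recurrence with nonzero extreme coefficients. So $W$ has finite dimension.

The shift $\psi(n)\mapsto\psi(n+1)$ maps $W$ to itself and therefore has an eigenvector in $W$. This is a two-sided geometric sequence. Being bounded, it is a multiple of $\chi(\eta n)$ for some real $\eta$. Substituting it in (5), we find that $\cos 2\pi(x_i+\eta y_i)$ is independent of $i$.

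Apply the shear $(x,y)\mapsto(x+\eta y,y)$, which preserves $\be_1$, heights and areas. Then $x_i\equiv\pm x_1$ and $y_i\equiv y_1\equiv-y_1$ modulo $1$, so $\bv_i\in\pm\bv_1+\Z^2$ for all $i$. Since $\be_1\in\Z^2$, the point $\bz=\bv_1-\frac12\be_1$ has the required property.

\medskip\noindent
{\bf Step 3.} {\it The shape of $P$.}

\smallskip
Take three pairs of opposite vertices of $P'$, and let $H\subseteq P'$ be the hexagon they span. From each pair choose a vertex in $\bz+\Z^2$. The chosen vertices span a triangle $T$ whose sides are integer vectors, so $\area(T)\ge\frac12$. They are either alternate or consecutive vertices of $H$. If they are alternate, then $\area(H)=2\,\area(T)$. If they are consecutive, then $H$ consists of $T$, $-T$ and a parallelogram, so $\area(H)>2\,\area(T)$.

\medskip\noindent
{\bf Case 1.} $h=4$. By (4) we have $\area(P')\le1$. Hence $k=5$, $P'=H$, $m=4$, and $T$ is a triangle of area $\frac12$ on alternate vertices. Its sides $\be_2+\be_3$ and $\be_3+\be_4$ form a basis of $\Z^2$, so they cannot both have height $3$. Thus the heights of $\be_2,\be_3,\be_4$ are not $1,2,1$, and after a reflection they are $1,1,2$. After a shear we may write
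$$\be_2=(\alpha/2,1),\qquad \be_3=(0,1),\qquad \be_4=(-\gamma,2),\qquad \alpha,\gamma>0.$$
Then $1=\area(P')=\frac32\alpha+2\gamma$, so $0<\alpha<\frac23$. Doubling the first coordinate gives the edge vectors $(2,0)$, $(\alpha,1)$, $(0,1)$, $(\frac32\alpha-1,2)$, which are those of $D_8(\alpha)$.

\medskip\noindent
{\bf Case 2.} $h=3$. Now $m=4$, $P'=H$, and $\be_i=(a_i,1)$ for $i=2,3,4$, where $a_2>a_3>a_4$. By (4),
$$2(a_2-a_4)=\area(P')\le k-3\le 2.$$
If the vertices of $T$ are consecutive, two of $\be_2,\be_3,\be_4$ are integer vectors. If they are alternate, $\be_2-\be_4$ is an integer vector. Either way two of the $a_i$ differ by an integer, which forces $a_2-a_4=1$ and $k=5$. Shearing to make $a_3=0$ and doubling both coordinates, we get the edge vectors $(2,0)$, $(\beta,2)$, $(0,2)$, $(\beta-2,2)$ with $0<\beta<2$. A reflection exchanges $\beta$ and $2-\beta$, so we may assume $\beta\le1$. These are the edge vectors of $D'_8(\beta)$. \hfill{$\Box$}

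\bigskip\noindent
{\bf Lemma 5.} {\it Let $P+X$ be a $k$-fold tiling with $m\ge4$ and $k\le5$. If $X$ contains no row, then $k=5$ and $P$ is a linear image of one of the decagons in Theorem 1.}

\medskip\noindent
{\bf Proof.} By Lemma 2, $X$ is invariant under the group $\Lambda$ generated by the $\bt_i$. Translate $X$ so that $\bv_1\in X$. Since
$$\bv_{i+2}-\bv_i=\bt_{i+1}-\bt_i,\eqno(6)$$
all vertices of odd index lie in $\bv_1+\Lambda\subset X$. If $m$ were even, then $-\bv_1=\bv_{m+1}$ would be one of them. Then $\be_1=\bt_1-2\bv_1$ would belong to $\Lambda$, and $X$ would contain a row. So $m$ is odd.

The vector ${\bf w}=\be_m-\be_1$ satisfies $\det(\be_i,{\bf w})>0$ for $1\le i\le m$, so it points inward across each of $G_1,\ldots,G_m$. For small $\varepsilon>0$, the set $\inte(P)-\varepsilon{\bf w}$ therefore contains $\bv_3,\bv_5,\ldots,\bv_m$ as well as all points of $X\cap\inte(P)$. It contains at most $k$ points of $X$, so
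$$\sharp\bigl(X\cap\inte(P)\bigr)\le k-\frac{m-1}2.\eqno(7)$$

On the other hand, we claim that
$$\bv_a-\bv_b+\bv_c\in X\cap\inte(P)\quad\mbox{for odd } a,b,c \mbox{ with } a<b<c<a+m.\eqno(8)$$
This point lies in $\bv_1+\Lambda$, hence in $X$. It equals $\bv_a+\be_b+\cdots+\be_{c-1}$, while
$$P=\bv_a+[0,1]\be_a+\cdots+[0,1]\be_{a+m-1}.$$
We have $\be_b=\lambda\be_a+\mu\be_c$ with $\lambda,\mu>0$. Replacing $\be_b$ by $(1-\varepsilon)\be_b+\varepsilon\lambda\be_a+\varepsilon\mu\be_c$ represents the point with the coefficients of $\be_a$ and $\be_c$ strictly between $0$ and $1$. So it is an interior point, and (8) holds.

If $m\ge7$, then (8) supplies the three points $\bv_1-\bv_3+\bv_5$, $\bv_1-\bv_3+\bv_7$ and $\bv_1-\bv_5+\bv_7$. They are distinct because $\bv_3,\bv_5,\bv_7$ are not collinear. As (7) allows at most two points, we must have $m=5$.

Now (8) supplies the five cyclically arranged points
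$$\bp_j=\bv_{j-2}-\bv_j+\bv_{j+2},\qquad j=1,3,5,7,9,$$
and by (7) at most $k-2\le3$ of them are distinct. Since $\bp_j-\bp_{j+4}=\be_j-\be_{j-2}\ne\bo$, only neighbors in the cycle can coincide, and no three coincide. Hence $k=5$, and two disjoint pairs of neighbors coincide. After an even shift of the indices, $\bp_3=\bp_5$ and $\bp_9=\bp_1$, that is,
$$\bv_7-\bv_1=2(\bv_5-\bv_3),\qquad \bv_7-\bv_3=2(\bv_9-\bv_1).$$
Apply the linear map which takes $\bv_3-\bv_1$ to $(2,0)$ and $\bv_5-\bv_1$ to $(2,-1)$. Then
$$\bv_j-\bv_1=(0,0),\ (2,0),\ (2,-1),\ (0,-2),\ (-1,-1)\quad\mbox{for } j=1,3,5,7,9.\eqno(9)$$
Since $\bt_j=\bv_j-\bv_{j+6}$, it follows that
$$\bt_j=(0,2),\ (3,1),\ (2,-1),\ (-2,-2),\ (-3,0)\quad\mbox{for } j=1,3,5,7,9.\eqno(10)$$
These are $2\bu_1$, $2\bu_3$, $2\bu_5$, $-2\bu_2$ and $-2\bu_4$. So the edges of $P$ have the midpoints listed in Theorem 1. \hfill{$\Box$}

\bigskip\noindent
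{\bf Proof of Theorem 1.} By Lemmas 1, 4 and 5, every five-fold translative tile is on the list.

Conversely, for a parallelogram or a centrally symmetric hexagon, superpose five translated copies of an ordinary tiling. For the other polygons we apply Lemma 3, numbering the vertices and midpoints as in the theorem.

The octagon $D_8(\alpha)$ has area $10$. Let $\Lambda$ have the basis ${\bf a}=(2,0)$, ${\bf b}=(1+\frac\alpha2,1)$, so that $\det(\Lambda)=2$. Then
$$\be_1=-{\bf a},\quad \bt_1\in-4{\bf b}+\R{\bf a},\quad \bt_2=-2{\bf b},\quad \bt_3={\bf b}-2{\bf a},\quad \bt_4=3{\bf b}-3{\bf a}.$$
The octagon $D'_8(\beta)$ has area $20$. Let $\Lambda$ have the basis ${\bf a}=(2,0)$, ${\bf b}=(1+\frac\beta2,2)$, so that $\det(\Lambda)=4$. Then
$$\be_1=-{\bf a},\quad \bt_1\in-3{\bf b}+\R{\bf a},\quad \bt_2=-2{\bf b},\quad \bt_3=-2{\bf a},\quad \bt_4=2{\bf b}-3{\bf a}.$$

For a decagon $P$ on the list, take $\Lambda=\Z^2$, which contains every $\bt_i$. Here (10) holds by definition, and (9) follows from (6). The five vectors in (10) have sum $\bo$, and each pair of opposite edges has exactly one member of odd index. Therefore
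$$\area(P)=\Bigl|\sum_{j\ {\rm odd}}\det(\bv_j,\bt_j)\Bigr|=\Bigl|\sum_{j\ {\rm odd}}\det(\bv_j-\bv_1,\bt_j)\Bigr|=|0+2+0-4-3|=5.$$
In all three cases Lemma 3 gives a five-fold lattice tiling, which completes the proof. \hfill{$\Box$}

\end{document}
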